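\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rt}{^{\rightarrow}}
\newcommand{\lt}{^{\leftarrow}}
\newcommand{\Rt}{^{\Rightarrow}}
\newcommand{\Lt}{^{\Leftarrow}}

\begin{document}

\title{Rigidity of the rotational eigenvalue in triple point obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple point obstructions of Jones, Snyder, and Penneys compute a rotational eigenvalue of a subfactor from its principal graphs, and then use the fact that this eigenvalue is a root of unity. We show that above index $4$ the hypotheses of these obstructions force the eigenvalue to be $1$. Up to duality the only exceptions are the Haagerup and extended Haagerup subfactors. Each obstruction's list of allowed values therefore shrinks to a single value, and apart from the two exceptions the triple-single inequality is an equality. The proof follows the rotation one and two steps past the box space in which the eigenvalue is defined.
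\end{abstract}

\maketitle

\section{Introduction}

Much of the work in classifying subfactors of small index goes into ruling out principal graphs whose first branch is a triple point \cite{Haa94, JMS14, AMP}. Such a subfactor has a distinguished eigenvector for rotation, and its eigenvalue is a root of unity. The strongest known obstructions at an initial triple point all work by expressing this eigenvalue in terms of the dimensions of vertices near the branch.

Jones found the first such formula \cite{Jon12}. Snyder \cite{Sny13} proved it assuming only that there is a $1$-valent vertex next to the branch, which also gives the triple-single obstruction of \cite{MPPS12}. Penneys \cite{Pen15} then gave a formula under a much weaker assumption, and his result contains all of the earlier ones. These obstructions leave a list of possibilities whose length grows linearly with the supertransitivity. In this paper we determine exactly which entries of the list occur.

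We use the following notation throughout. Let $N\subset M$ be a subfactor of finite index $[2]^2>4$, where $[k]=(\nu^k-\nu^{-k})/(\nu-\nu^{-1})$ and $\nu>1$. We assume that its principal graph $\Gamma$ first branches at a triple point at depth $n-1$, with $n\ge2$. The same is then true of the dual graph $\Gamma'$. As in \cite{Sny13}, the vertices at depth $n$ are called $\alpha_2,\alpha_3$ on $\Gamma$ and $\gamma_2,\gamma_3$ on $\Gamma'$, ordered so that $\dim\alpha_2\ge\dim\alpha_3$ and $\dim\gamma_2\ge\dim\gamma_3$. A bar denotes the dual of a vertex. The orthogonal complement of Temperley-Lieb in the $n$-box space is a line, and the rotation $\rho$ acts on it by an $n$th root of unity $\lambda$.

\begin{thm}[Singly valent obstruction {\cite[Thm 3]{Sny13}}]\label{snyder}
If $\gamma_3$ is $1$-valent and $r=\dim\alpha_2/\dim\alpha_3$, then
$$r+\frac1r=2+\frac{\lambda+\lambda^{-1}+2}{[n][n+2]}.$$
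\end{thm}

\begin{thm}[Chirality obstruction {\cite[Thm 3.3 and Rem 3.4]{Pen15}}]\label{penneys}
Let $\alpha$ be one of $\alpha_2,\alpha_3$. Suppose that for every neighbor $\tau$ of $\alpha$ at depth $n+1$, the vertex $\bar\tau$ is adjacent to only one vertex at depth $n$. Then $\lambda+\lambda^{-1}$ is given by an explicit formula in the dimensions of the vertices of depth at most $n+1$.
\end{thm}

Say that a vertex at depth $n+1$ \emph{closes a diamond} if it is adjacent to both of the depth $n$ vertices of its graph. Our hypothesis is the following.
\begin{itemize}
\item[$(*)$] There is no vertex $\tau$ of $\Gamma$ at depth $n+1$ such that both $\tau$ and $\bar\tau$ close diamonds.
\end{itemize}
This is implied by the hypothesis of either theorem above. It also holds whenever the annular multiplicities begin with $*10$ or $*11$. Passing to the dual subfactor does not change $\lambda$, so one may use $\Gamma'$ in place of $\Gamma$. We call $N\subset M$ \emph{exceptional} if, up to duality, it has the standard invariant of the Haagerup or the extended Haagerup subfactor. These satisfy $(*)$ and have $\lambda=-1$.

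\begin{thm}\label{main}
If $(*)$ holds and $N\subset M$ is not exceptional, then $\lambda=1$.
\end{thm}

There is no upper bound on the index and no finite depth assumption. Hypothesis $(*)$ cannot be dropped (Remark \ref{sharp}).

The triple-single obstruction says that $\dim\alpha_2-\dim\alpha_3$ lies in the interval $[0,1]$ when $\gamma_3$ is $1$-valent, and Theorem \ref{snyder} cuts this interval down to a finite set. We find that only the endpoints occur, and that one of them occurs only for the exceptional subfactors.

\begin{cor}\label{single}
If $\gamma_3$ is $1$-valent and $N\subset M$ is not exceptional, then
$$\dim\alpha_2=\frac{[n+1]+1}{2}\qquad\text{and}\qquad \dim\alpha_3=\frac{[n+1]-1}{2}.$$
\end{cor}

In the same way, Penneys's formula becomes an equation which involves only the graphs and their dimensions. Choose $\alpha\in\{\alpha_2,\alpha_3\}$ and $\gamma\in\{\gamma_2,\gamma_3\}$, and call the remaining two vertices $\alpha'$ and $\gamma'$. Let $p,p',g,g'$ be the dimensions of $\alpha,\alpha',\gamma,\gamma'$. Writing $m(\cdot,\cdot)$ for the number of edges between two vertices, put
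$$d(\alpha,\gamma)=\sum_\tau \frac{m(\alpha,\tau)\,m(\bar\gamma,\bar\tau)}{m(\alpha,\tau)+m(\alpha',\tau)}\,\dim\tau,$$
where $\tau$ runs over the vertices of $\Gamma$ at depth $n+1$.

\begin{cor}\label{general}
Suppose that $(*)$ holds. If $n$ is even, then all four vertices at depth $n$ are self-dual. For any $n$, if $N\subset M$ is not exceptional, then
$$[n+1]^2\,d(\alpha,\gamma)=[n+2]\,pg-[n]\,p'g'\pm2\sqrt{pp'gg'}.$$
\end{cor}

The proof of Theorem \ref{main} finds a vector in the $(n+1)$-box or $(n+2)$-box space which is very nearly an eigenvector of $\rho$ with the same eigenvalue $\lambda$. Rotation has a different period there, and the two periods are compatible only when $\lambda=1$. The argument is self-contained except when there is a $1$-valent vertex at depth $n$ and the index is below $5$, where we quote the classification \cite{JMS14}.

The vectors we use are Jones's quadratic tangles, and the technique of projecting them away from the annular consequences is his \cite{Jon12}. Comparing the branch of the graph with the rotation goes back to \cite{IJMS12,Sny13}. The conclusion $\lambda=1$ was known in two situations with small $n$. For $n=3$, C.~Jones, Liu, and Ren proved it for planar algebras generated by a $3$-box satisfying Thurston's relation \cite[Lemma 3.8]{JLR19}. For $n=2$ and a $3$-box space of dimension at most $13$, it can be read off from the classification of Bisch and Jones \cite{BJ03}.

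\section{Background}

We assume familiarity with subfactor planar algebras. This section fixes conventions and collects the standard calculations we need, including a form of Theorem \ref{penneys}.

We view the box space $P_k=P_{k,\pm}$ as the endomorphisms of an alternating tensor product $X^k$ of the basic bimodule and its dual, and we usually suppress the shading. Vertices at depth $n$ are identified with projections $\alpha_i\in P_{n,+}$ and $\gamma_i\in P_{n,-}$. Write $1_k$ for $k$ parallel strands, $\cup\colon X^0\to X^2$ for a cup, and $\Cup\colon X^0\to X^4$ for two nested cups. Their adjoints are $\cap$ and $\Cap$. Let $E_j$ be $\cup\cap$ on strands $j$ and $j+1$, and let $f_k$ be the Jones-Wenzl projection. The trace is normalized by $\Tr f_k=[k+1]$, and $\ip{x}{y}=\Tr(y^*x)$. We put $\{k\}=\nu^k+\nu^{-k}=[k+1]-[k-1]$, and use the identities
$$[j]\{k\}=[j+k]+[j-k],\quad [n+1]^2-1=[n][n+2],\quad [n][n+1]-[n-1][n+2]=[2].$$

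For $y\in P_k$ we can bend one or two input strands up on either side:
\begin{align*}
y\rt&=(y\otimes1)(1_{k-1}\otimes\cup), & y\lt&=(1\otimes y)(\cup\otimes1_{k-1}),\\
y\Rt&=(y\otimes1_2)(1_{k-2}\otimes\Cup), & y\Lt&=(1_2\otimes y)(\Cup\otimes1_{k-2}).
\end{align*}
These operations preserve inner products. The one-click rotation is
$$F(y)=(1_k\otimes\cap)(1\otimes y\otimes1)(\cup\otimes1_k).$$
It is unitary, it reverses the shading, and $F(y)^*=F^{-1}(y^*)$. We have $\rho=F^2$ and $\rho^k=1$ on $P_k$. Straightening strands gives $F(y)\rt=y\lt$ and $\rho(y)\Rt=y\Lt$, as well as
\begin{equation}\label{rotate}
F\big(x\rt(y\lt)^*\big)=(1\otimes x)(y^*\otimes1),\qquad
\rho\big(x\Rt(y\Lt)^*\big)=(1_2\otimes x)(y^*\otimes1_2).
\end{equation}

We need three coefficients of $f_k$. They follow by induction from the recursion
$$f_k=(f_{k-1}\otimes1)\sum_{j=1}^k(-1)^{k-j}\frac{[j]}{[k]}E_{k-1}E_{k-2}\cdots E_j$$
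of \cite{FK97,Mor15}. For $k\ge2$ in the first line and $k\geq4$ in the others,
\begin{equation}\label{JW}
\begin{aligned}
(1_{k-2}\otimes\cup)(\cap\otimes1_{k-2})&\quad\text{has coefficient}\quad (-1)^{k-1}/[k],\\
(1_{k-3}\otimes\cup\otimes1)(1\otimes\cap\otimes1_{k-3})&\quad\text{has coefficient}\quad (-1)^{k-1}[2]^2/[k],\\
(1_{k-4}\otimes\Cup)(\Cap\otimes1_{k-4})&\quad\text{has coefficient}\quad [2]/([k-1][k]).
\end{aligned}
\end{equation}
The first diagram is taken to the identity by $F$, and the third by $\rho$. Since $f_n$ is orthogonal to every diagram except the identity,
\begin{equation}\label{JWrot}
\ip{Ff_n}{f_n}=(-1)^{n-1}\frac{[n+1]}{[n]},\qquad
\ip{\rho f_n}{f_n}=\frac{[2][n+1]}{[n-1][n]}\quad(n\ge4).
\end{equation}

Let $S\in P_{n,+}$ and $\check S\in P_{n,-}$ be self-adjoint unit vectors orthogonal to Temperley-Lieb. Every cap kills them. We have $FS=\sigma\check S$ for some phase $\sigma$, and taking adjoints gives $F\check S=\sigma S$. Thus $\lambda=\sigma^2$ and
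\begin{equation}\label{phases}
\check S\lt=\sigma S\rt,\qquad S\lt=\sigma\check S\rt,\qquad S\Lt=\lambda S\Rt.
\end{equation}
Put $s=(-1)^n(\sigma+\bar\sigma)$, so that $s^2=\lambda+\lambda^{-1}+2\le4$. Put $a=\Tr(S^3)$ and $b=\Tr(\check S^3)$. The algebra $f_nP_{n,+}f_n$ is spanned by $f_n$ and $S$, so
\begin{equation}\label{quadratic}
S^2=aS+\frac{f_n}{[n+1]},\qquad \alpha=\frac{p}{[n+1]}f_n\pm\sqrt{\frac{pp'}{[n+1]}}\,S,
\end{equation}
and similarly for $\check S$ and $\gamma$. We abbreviate
$$S_0=S\otimes1,\qquad S_1=1\otimes\check S,\qquad v=S\rt(S\rt)^*,\qquad \check v=\check S\rt(\check S\rt)^*.$$

Let $\cA\subset P_k$ be the span of the diagrams containing at most one copy of $S$. It is closed under rotation, adjoints, and multiplication by Temperley-Lieb elements. We write $\equiv$ for equality modulo $\cA$. For $y\in f_{k-1}P_{k-1}f_{k-1}$ define elements of $f_kP_kf_k$ by
$$Ry=f_k(y\otimes1)f_k,\qquad Ly=f_k(1\otimes y)f_k.$$
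Then $RL=LR$, and the adjoints $R^*$ and $L^*$ close off the right and left strands. The space $f_k\cA f_k$ is spanned by $f_k$ together with $RS,L\check S$ if $k=n+1$, and together with $R^2S,RL\check S,L^2S$ if $k=n+2$. (For the other shading, exchange $S$ and $\check S$.) In both cases $f_k$ is orthogonal to the other vectors. Since $y\mapsto f_kyf_k$ is an orthogonal projection preserving $\cA$, the projection onto $\cA$ of any element of $f_kP_kf_k$ lies in $f_k\cA f_k$.

\begin{lem}\label{gram}
On $f_{k-1}P_{k-1}f_{k-1}$ we have
$$R^*R=\frac{\{k\}}{[k]}+\frac{[k-1]^2}{[k]^2}RR^*,$$
and likewise for $L$. Moreover
$$\|RS\|^2=\|L\check S\|^2=\frac{\{n+1\}}{[n+1]},\qquad \ip{RS}{L\check S}=\frac{s}{[n+1]},$$
and the same holds with $S$ and $\check S$ exchanged.
\end{lem}

\begin{proof}
Wenzl's relation says that $f_k=(f_{k-1}\otimes1)(1-tE_{k-1})(f_{k-1}\otimes1)$, where $t=[k-1]/[k]$. Use it to expand $Ry$ into four terms and close the right strand. The result is $([2]-2t)y+t^2RR^*y$, which is the first claim. The norms follow because $R^*S=L^*\check S=0$.

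Between $S_0$ and $S_1$, the only diagrams of $f_{n+1}$ which survive are the identity and the first one in \eqref{JW}. Hence
$$S_0f_{n+1}S_1=S_0S_1+\frac{(-1)^n\bar\sigma}{[n+1]}\,v.$$
Now $\Tr(S_0S_1)=0$, $\Tr v=1$, and $f_{n+1}v=v$. The adjoint of the displayed equation therefore gives $\Tr(f_{n+1}S_0S_1)=(-1)^n\sigma/[n+1]$. Multiplying the displayed equation by $f_{n+1}$ and taking the trace gives the inner product.
\end{proof}

The matrix blocks of $P_{n+1,+}$ are indexed by the vertices of $\Gamma$ at depths $n+1,n-1,\dots$. Let $z$ be the sum of the minimal central projections at depth $n+1$, and let $z_0$ be the one for the vertex $f_{n-1}$. The projections $\alpha\otimes1$ and $1\otimes\gamma$ lie under $z+z_0$. On the block of a vertex $\tau$ at depth $n+1$ they have ranks $m(\alpha,\tau)$ and $m(\bar\gamma,\bar\tau)$, and $f_n\otimes1$ and $1\otimes f_n$ act as the identity. So $(*)$ says that on each of these blocks, one of $S_0$ and $S_1$ is a scalar.

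The block of $z_0$ is the full matrix algebra on $H=\Hom(f_{n-1},X^{n+1})$, and its minimal projections have trace $[n]$. For $\xi,\eta\in H$ we have $\eta^*\xi=\ip{\xi}{\eta}f_{n-1}/[n]$. On $H$, the elements $\alpha\otimes1$ and $1\otimes\gamma$ act as the projections onto the lines through $\alpha\rt$ and $\gamma\lt$.

\begin{lem}[cf.\ {\cite[Thm 3.3]{Pen15}}]\label{formula}
Let $d=\Tr\big(z(\alpha\otimes1)(1\otimes\gamma)\big)$. Then
$$\big([n+1]^2d-[n+2]\,pg+[n]\,p'g'\big)^2=s^2\,pp'gg'.$$
If $(*)$ holds then $d=d(\alpha,\gamma)$.
\end{lem}

\begin{proof}
Closing one strand of $\alpha$ gives $pf_{n-1}/[n]$, and similarly for $\gamma$, so the trace of $(\alpha\otimes1)(1\otimes\gamma)$ is $pg/[n]$. Computing the same trace block by block gives
$$\frac{pg}{[n]}=d+[n]\,\frac{|\ip{\gamma\lt}{\alpha\rt}|^2}{pg}.$$
By \eqref{JWrot} and \eqref{quadratic},
$$\ip{\gamma\lt}{\alpha\rt}=\ip{F\gamma}{\alpha}=\frac{(-1)^{n-1}pg}{[n][n+1]}\pm\sigma\frac{\sqrt{pp'gg'}}{[n+1]}.$$
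Substituting gives the equation. Under $(*)$, one of $\alpha\otimes 1$ and $1\otimes\gamma$ is zero or the identity on each block of $z$, so $d$ can be computed from the ranks. This gives $d(\alpha,\gamma)$.
\end{proof}

If $\gamma$ is $1$-valent then $d=0$, $g=[n]/[2]$, and $g'=[n+2]/[2]$. The lemma then becomes Theorem \ref{snyder}, in the form
\begin{equation}\label{snyderform}
[n][n+2](p-p')^2=s^2pp'.
\end{equation}
In this case $n$ is even. For otherwise we could take $\alpha=\bar\gamma$, and \eqref{snyderform} would say that $s^2=\{n+1\}^2>4$. By symmetry, $n$ is also even if $\alpha$ is $1$-valent.

The last lemma of this section is what lets us compare two periods.

\begin{lem}\label{period}
If $\rho^ku=u$ and $\lambda^k=\lambda$, then $|1-\lambda|\,\|u\|\le k\,\|(\rho-\lambda)u\|$.
\end{lem}

\begin{proof}
We have $(1-\lambda)u=(\rho^k-\lambda^k)u=\sum_{j=0}^{k-1}\lambda^{k-1-j}\rho^j(\rho-\lambda)u$.
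\end{proof}

\section{The case of no $1$-valent vertex}

\begin{prop}\label{levelone}
Suppose that $(*)$ holds and that none of the four vertices at depth $n$ is $1$-valent. Then $\lambda=1$.
\end{prop}

The idea is to compute the commutator of $S_0$ and $S_1$ in two ways. As a diagram it is a rotation of $(\rho-\lambda)\check v$. As an operator it lives in the single block $z_0$, where we can write it down and see that it is small modulo $\cA$.

Let $w$ and $\check w$ be the projections of $v$ and $\check v$ onto $\cA^\perp$. We first check that
\begin{equation}\label{nonzero}
\|w\|=\|\check w\|\neq0.
\end{equation}
Both $v$ and $\check v$ lie in $f_{n+1}P_{n+1}f_{n+1}$ and have squared norm $1/[n]$. By \eqref{phases} we also have $v=\check S\lt(\check S\lt)^*$ and $\check v=S\lt(S\lt)^*$. So the inner products of $v$ with $f_{n+1},RS,L\check S$ are $1,a,b$, and so are those of $\check v$ with $f_{n+1},LS,R\check S$. These two triples have the same Gram matrix by Lemma \ref{gram}. Hence $\|w\|=\|\check w\|$.

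Suppose that $w=0$. Then $v=f_{n+1}/[n+2]+t_0RS+t_1L\check S$ for some scalars $t_0,t_1$. Anything which factors through $X^{n-1}$ is killed by $z$, so $zv=0$ and $zf_{n+1}=z$. Thus
$$0=\frac{z}{[n+2]}+t_0\,zS_0+t_1\,zS_1.$$
Since no vertex at depth $n$ is $1$-valent, $zS_0$ has exactly two spectral projections under $z$, namely $z(\alpha_2\otimes1)$ and $z(\alpha_3\otimes1)$. The same goes for $zS_1$. Therefore $t_0$ and $t_1$ are both nonzero, and the two pairs of spectral projections agree. Choose labels so that $z(\alpha\otimes1)=z(1\otimes\gamma')$. Then $d=0$ in Lemma \ref{formula}. Taking traces gives $[2]p-[n]=[2]g'-[n]$, so $g'=p$ and $g=p'$. The lemma now says that $s^2=\{n+1\}^2>4$, which is impossible. (This last step is Ocneanu's triple point obstruction \cite{Haa94}.) This proves \eqref{nonzero}.

We turn to the commutator. By \eqref{phases} we have $\check v=\sigma\check S\rt(S\lt)^*$, so \eqref{rotate} gives $F\check v=\sigma S_1S_0$. Taking adjoints, $F^{-1}\check v=\bar\sigma S_0S_1$. Therefore
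\begin{equation}\label{comm1}
S_0S_1-S_1S_0=-\bar\sigma\,F^{-1}(\rho-\lambda)\check v.
\end{equation}

For the second computation, consider the vectors $\zeta=S\rt$, $\xi_0=f_n\rt$, and $\xi_1=f_n\lt$ in $H$. The unit vector $\zeta$ is orthogonal to $\xi_0$ and $\xi_1$, and $\|\xi_i\|^2=[n+1]$. By \eqref{JWrot},
$$\xi_0^*\xi_1=(-1)^{n-1}\frac{[n+1]}{[n]^2}\,f_{n-1}.$$
On $H$, the operator $S_0$ is supported on the span of $\zeta$ and $\xi_0$, and $S_1$ on the span of $\zeta$ and $\xi_1$. From \eqref{phases} and \eqref{quadratic},
$$S_0\xi_0=\zeta,\quad S_0\zeta=a\zeta+\frac{\xi_0}{[n+1]},\qquad
S_1\xi_1=\sigma\zeta,\quad S_1\zeta=b\zeta+\frac{\bar\sigma\xi_1}{[n+1]}.$$
In other words,
\begin{align*}
z_0S_0&=[n]a\,\zeta\zeta^*+\frac{[n]}{[n+1]}\big(\zeta\xi_0^*+\xi_0\zeta^*\big),\\
z_0S_1&=[n]b\,\zeta\zeta^*+\frac{[n]}{[n+1]}\big(\sigma\zeta\xi_1^*+\bar\sigma\xi_1\zeta^*\big).
\end{align*}
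Multiply these, and note that $\zeta\xi_1^*$, $\xi_0\zeta^*$, and $\xi_0\xi_1^*$ lie in $\cA$. Since $\zeta\zeta^*=v$, we get
$$z_0S_0S_1\equiv\Big([n]ab+\frac{(-1)^{n-1}\bar\sigma}{[n+1]}\Big)v.$$
The number $ab$ is real, so subtracting the adjoint gives
\begin{equation}\label{comm2}
z_0(S_0S_1-S_1S_0)\equiv\frac{(-1)^n(\sigma-\bar\sigma)}{[n+1]}\,v.
\end{equation}

By $(*)$ we have $z(S_0S_1-S_1S_0)=0$, so the left side of \eqref{comm2} is the entire commutator. Project \eqref{comm1} and \eqref{comm2} onto $\cA^\perp$ and compare norms. As $|\sigma-\bar\sigma|=|1-\lambda|$, this yields
$$\|(\rho-\lambda)\check w\|=\frac{|1-\lambda|}{[n+1]}\,\|w\|.$$
We have $\rho^{n+1}\check w=\check w$ and $\lambda^{n+1}=\lambda$. Lemma \ref{period} and \eqref{nonzero} now give
$$|1-\lambda|\le\frac{n+1}{[n+1]}\,|1-\lambda|.$$
Since the index is greater than $4$, we have $[n+1]>n+1$. Hence $\lambda=1$, which proves Proposition \ref{levelone}.

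\section{The case of a $1$-valent vertex}

\begin{prop}\label{leveltwo}
Suppose that one of the four vertices at depth $n$ is $1$-valent and that the index is at least $5$. Then $\lambda=1$.
\end{prop}

In this case $w$ vanishes, so the previous argument says nothing and we move on to the $(n+2)$-box space. There we find two diagrams which are nearly parallel, and which differ by a rotation modulo $\cA$. The remaining work is to show that they are not too close to $\cA$.

Exchanging the shadings if necessary, let the $1$-valent vertex be $\alpha\in P_{n,+}$. Then $p=[n]/[2]$ and $p'=[n+2]/[2]$, and we saw above that $n$ is even. Choose the sign of $S$ so that
$$\alpha=\frac{p}{[n+1]}f_n+\mu S,\qquad \mu=\sqrt{\frac{pp'}{[n+1]}}.$$
Since $p\ne p'$, the vertex $\alpha$ is self-dual. So the half-turn $\rho^{n/2}$ fixes $S$, and $\lambda^{n/2}=1$. This settles $n=2$, and from now on $n\ge4$.

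Let $V=S\Rt(S\Rt)^*\in P_{n+2,+}$, and let $W$ be its projection onto $\cA^\perp$. A half-turn reverses composition, commutes with adjoints, and takes $S\Rt$ to a phase times $(S\Rt)^*$. Thus it fixes $V$, and
\begin{equation}\label{halfturn}
\rho^{n/2+1}W=W,\qquad \lambda^{n/2+1}=\lambda.
\end{equation}

\begin{lem}\label{near}
We have $\displaystyle [n-1]\,\|(\rho-\lambda)W\|^2\le\frac{[n+1]}{p\,p'^2}\,|1-\lambda|^2$.
\end{lem}

\begin{proof}
Let $x=(1_2\otimes\alpha)(\alpha\otimes1_2)$ and $y=\alpha\Lt(\alpha\Rt)^*$. By \eqref{rotate} and \eqref{phases} we have $x\equiv\mu^2\bar\lambda\,\rho V$ and $y\equiv\mu^2\lambda V$. So $x-\bar\lambda y\equiv\mu^2\bar\lambda(\rho-\lambda)V$, and hence
$$\mu^2\|(\rho-\lambda)W\|\le\|x-\bar\lambda y\|.$$

Put $\kappa=p/([n-1][n+1])$. Closing two strands of $\alpha$ on either side gives $pf_{n-2}/[n-1]$, so
$$\|x\|^2=\|y\|^2=\frac{p^2}{[n-1]}=\mu^2+\kappa.$$
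The last equality uses $[n][n+1]-[n-1][n+2]=[2]$. Since $\alpha$ is a projection, the four copies of $\alpha$ in $\Tr(y^*x)$ merge in pairs. Using \eqref{JWrot},
$$\ip{x}{y}=\ip{\alpha\Rt}{\alpha\Lt}=\ip{\alpha}{\rho\alpha}=\bar\lambda\mu^2+\frac{p^2}{[n+1]^2}\cdot\frac{[2][n+1]}{[n-1][n]}=\bar\lambda\mu^2+\kappa.$$
Thus $\|x-\bar\lambda y\|^2=\kappa\,|1-\lambda|^2$. Finally, $[n-1]\kappa/\mu^4=[n+1]/(pp'^2)$.
\end{proof}

\begin{lem}\label{norm}
With $A=\{n+1\}$ and $B=\{n+2\}$,
$$\|W\|^2=\frac1{[n-1]}-\frac1{[n+3]}-\frac{[n+2]}{[n][n+1]}\cdot\frac{2AB/[2]-s^2}{B^2-s^2}.$$
\end{lem}

\begin{proof}
Write $f=f_{n+2}$. We have $V=fVf$, $\|V\|^2=1/[n-1]$, and $\ip{V}{f}=1$. This accounts for the first two terms. It remains to project $V$ onto the span of
$$u_0=R^2S,\qquad u_1=RL\check S,\qquad u_2=L^2S.$$

We first find the inner products of $V$ with these vectors. Since $V=S\Lt(S\Lt)^*$ and $R^*V=v$, they are $a$, $b$, and $a$. Because $\alpha$ is $1$-valent, $\alpha\otimes1$ is a minimal projection, and comparing traces gives $\alpha\rt(\alpha\rt)^*=(\alpha\otimes1)/[2]$. Multiply on both sides by $f_{n+1}$, and use $f_{n+1}\alpha\rt=\mu S\rt$. This shows that $v$ is the sum of $RS/([2]\mu)$ and a multiple of $f_{n+1}$. Now $a=\ip{v}{RS}$ and $b=\ip{v}{L\check S}$ are given by Lemma \ref{gram}, and we find
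\begin{equation}\label{rhs}
\big(\ip{V}{u_0},\ip{V}{u_1},\ip{V}{u_2}\big)=c\,(A,s,A),\qquad c=\big([n][n+1][n+2]\big)^{-1/2}.
\end{equation}

Next we find the Gram matrix. We will use
\begin{gather*}
[n+1]A+[n+2]B=[2][2n+3],\qquad [n+2]A+[n+1]B=2[2n+3],\\
[n+1]B=[2n+3]-1.
\end{gather*}
Lemma \ref{gram} gives $R^*u_0=[2][2n+3][n+2]^{-2}RS$, and similarly for $L^*u_2$. It also gives $R^*L\check S=sS/[n+1]$. Writing $\Delta=[n+1][n+2]^2$, we obtain
\begin{align*}
\Delta\ip{u_0}{u_0}=\Delta\ip{u_2}{u_2}&=A\,[2][2n+3],\\
\Delta\ip{u_0}{u_1}=\Delta\ip{u_2}{u_1}&=s\,[2][2n+3],\\
\Delta\ip{u_1}{u_1}&=AB[n+2]+s^2[n+1].
\end{align*}

The last entry is $\ip{u_0}{u_2}=\Tr(T_0fT_2f)$, where $T_0=S\otimes f_2$ and $T_2=f_2\otimes S$. Between $T_0$ and $T_2$ only three diagrams of $f$ survive. They are the identity $D_0$, and the second and third diagrams of \eqref{JW}, which we call $D_1$ and $D_2$. If $c_0,c_1,c_2$ are their coefficients, then
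$$\ip{u_0}{u_2}=\sum_{j,k}c_jc_k\Tr(T_0D_jT_2D_k^*).$$
In the $(j,k)$ term, $j+k$ of the four legs of the $f_2$ in $T_0$ are joined to the $S$ in $T_0$, and the rest are joined to the $S$ in $T_2$. If $j+k\ne2$, then both terms of this $f_2$ join one copy of $S$ to itself. On the sphere this produces a cap on that copy, so the term vanishes. For $(j,k)=(2,0)$ the trace is $\ip{S\Rt}{S\Lt}=\bar\lambda$, and for $(0,2)$ it is $\lambda$. For $(1,1)$ only the $-E_1/[2]$ term of each $f_2$ contributes, and the trace is $\Tr(S^2)/[2]^2=1/[2]^2$. Hence
$$\ip{u_0}{u_2}=\frac{[2](s^2-2)}{[n+1][n+2]}+\frac{[2]^2}{[n+2]^2}=\frac{[2]\big(s^2[n+2]-A\big)}{\Delta}.$$

Now let $h=\frac{B}{[2]}(u_0+u_2)-su_1$. From the Gram matrix,
\begin{align*}
\Delta\ip{h}{u_0}&=AB\big([2n+3]-1\big)+s^2\big([n+2]B-[2][2n+3]\big)=[n+1]\,A\,(B^2-s^2),\\
\Delta\ip{h}{u_1}&=sB\big(2[2n+3]-[n+2]A\big)-s^3[n+1]=[n+1]\,s\,(B^2-s^2),
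\end{align*}
and $\ip{h}{u_2}=\ip{h}{u_0}$. Note that $B^2>4\ge s^2$. Comparing with \eqref{rhs}, the projection of $V$ onto the span of the $u_j$ is $c[n+2]^2h/(B^2-s^2)$. Its squared norm is its inner product with $V$. Since $\ip{h}{V}=c(2AB/[2]-s^2)$, this is the third term in the statement.
\end{proof}

We can now prove Proposition \ref{leveltwo}. Since the index is at least $5$, we have $\{2\}\ge3$ and $\nu^2>5/2$, so $[k+2]>\frac52[k]$ for all $k\ge1$. The recursion $\{k+2\}=\{2\}\{k\}-\{k-2\}$ gives $\{k+2\}\ge2\{k\}$ for $k\ge1$, and then $\{k+2\}\ge\frac52\{k\}$ for $k\ge3$. As $2A/[2]<B$,
$$\frac{2AB/[2]-s^2}{B^2-s^2}\le\frac{2A}{[2]B}=\frac{2\{n+1\}}{\{n+1\}+\{n+3\}}\le\frac47.$$
Also $[n-1][n+2]<[n][n+1]$ and $[n+3]>6[n-1]$. So Lemma \ref{norm} gives
\begin{equation}\label{lower}
[n-1]\,\|W\|^2>1-\frac16-\frac47>\frac14.
\end{equation}

Suppose that $\lambda\ne1$. By \eqref{halfturn} and Lemma \ref{period},
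$$|1-\lambda|\,\|W\|\le C\,\|(\rho-\lambda)W\|$$
with $C=n/2+1$. When $n=4$ we may take $C=2$ instead. Indeed, in that case $\lambda=-1$ and $\rho^3W=W$, and every cube root of unity is at distance at least $1$ from $-1$. Next, $[n+1]/p'=1+[n]/[n+2]<7/5<\sqrt2$. So Lemma \ref{near} gives
$$[n-1]\,\|W\|^2<\frac{2C^2}{p\,[n+1]}.$$
Together with \eqref{lower}, this says that $p\,[n+1]<8C^2$.

For $n=4$ we have $p\,[n+1]=([2]^2-2)([2]^4-3[2]^2+1)\ge33$, while $8C^2=32$. Each time $n$ increases by $2$, the quantity $p\,[n+1]=[n][n+1]/[2]$ grows by a factor of more than $6$. So for $n=6$ it is more than $198$, while $8C^2=128$. After that $8C^2$ grows by a factor of less than $2$ at each step. Thus $p\,[n+1]<8C^2$ fails for every even $n\ge4$, which proves Proposition \ref{leveltwo}.

\section{Proof of Theorem \ref{main}}

By Propositions \ref{levelone} and \ref{leveltwo}, we only need to consider indices strictly between $4$ and $5$. The classification in this range \cite{JMS14} says that an irreducible subfactor either has principal graph $A_\infty$ or has one of ten standard invariants. These come in five pairs: Haagerup, extended Haagerup, Asaeda-Haagerup, $3311$, and $2221$. The last two pairs begin with quadruple points. In each of the first three pairs, one of the two graphs has a $1$-valent vertex at depth $n$, so \eqref{snyderform} computes $\lambda$ from the other graph.

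For the Haagerup and extended Haagerup subfactors, the other graph has two equal arms past the triple point. So $p=p'$ and $\lambda=-1$. For the Asaeda-Haagerup subfactor, $n=6$ and the index is $(5+\sqrt{17})/2$. One arm is a path of five vertices, so the dimensions at depth $6$ are $[5]=4+\sqrt{17}$ and $[7]-[5]=5+\sqrt{17}$. In general, since $4pp'=[n+1]^2-(p-p')^2$ and $[n][n+2]=[n+1]^2-1$, equation \eqref{snyderform} shows that
\begin{equation}\label{iff}
\lambda=1\quad\text{if and only if}\quad |p-p'|=1.
\end{equation}
So the Asaeda-Haagerup subfactor has $\lambda=1$, and Theorem \ref{main} is proved.

Corollary \ref{single} follows from \eqref{iff} and $p+p'=[n+1]$. The equation in Corollary \ref{general} is Lemma \ref{formula} with $s^2=4$. For the claim about duality, note that $\lambda^{n/2}=1$ for even $n$ even in the exceptional cases, where $n$ is $4$ or $8$. Hence the half-turn fixes $S$ and $\check S$. It also fixes $f_n$, so by \eqref{quadratic} it fixes all four projections at depth $n$.

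\begin{rem}\label{sharp}
Theorem \ref{main} is false without $(*)$. Consider the index $7$ subfactor coming from the action of $\mathbb{Z}/7\rtimes\mathbb{Z}/3$ on seven points. Its $2$-box space is spanned by the three orbits on ordered pairs, so it has an initial triple point with $n=2$. Since $-1$ is not a square modulo $7$, transposition exchanges the two off-diagonal orbits. Thus $\lambda=-1$. We do not know whether $(*)$ can be dropped when $n\ge3$.
\end{rem}

\begin{rem}
Our method does not bound the supertransitivity. When $\lambda=1$ the approximate eigenvectors above are exact eigenvectors, and the two periods no longer conflict. Subfactors as in Corollary \ref{single} do exist. For $n=4$ there are the group-subgroup subfactors $S_{k-1}\subset S_k$ with $k\ge5$, where the two dimensions are $(k-1)(k-2)/2$ and $k(k-3)/2$. For $n=6$ there is the Asaeda-Haagerup subfactor. We have not been able to decide whether there are any with $n\ge8$.
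\end{rem}

\end{document}
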